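# Optimal uncoupling with thin oblique slabs: global synchronization at the clipping fraction of linear stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** In transient uncoupling, a chaotic response is coupled to its drive only while it lies in a chosen region of phase space. Such regions have been optimized numerically through the master stability function (MSF), which describes infinitesimal errors only. We treat errors of any size, at a fixed coupling strength, for couplings that leave at least one variable uncoupled. We prove that a net of arbitrarily thin slabs with many orientations makes the response follow the permanently coupled motion. Suppose that permanent coupling is dissipative and synchronizes globally. Then any clipping box with negative MSF can be enlarged, by a set of arbitrarily small volume and temporal fraction, so that almost every drive synchronizes every initial state of the response. The infimum of the temporal clipping fraction is therefore the same for global synchronization as for linear stability. If the attractor has zero volume, the whole region can have arbitrarily small volume. The results are applied to the Rössler system and to Chua's circuit.

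*Keywords:* chaos synchronization; transient uncoupling; sliding motion; global stability

## I. INTRODUCTION

Two chaotic systems can synchronize when one drives the other [1], and the linear stability of this state is decided by the *master stability function* (MSF) [2]. Schröder *et al.* [3] found that it can be enough, and even better, to couple the systems only while the response is inside a slab of phase space. This method of *transient uncoupling* was extended to noisy oscillators and to networks [4,5]. Ghosh *et al.* [6] proposed choosing the region from local eigenvalues, a rule later shown to fail for some systems [7]. Sivaganesh, Sharmila and Arulgnanam [8] optimized over boxes labelled by an angle. At the optimal angle $\pi/4$ they found numerically a negative MSF for relative widths above $0.163$ in the Rössler system and above $0.3295$ in Chua's circuit.

These optimizations rest on linear stability, which does not control the basin of attraction [9]. Nonlinear results are known for coupling switched by a clock or at random [10,11]. There the switching does not depend on the response, whereas a transiently uncoupled response can avoid the coupling region altogether.

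This paper shows that using many orientations together removes this difficulty at arbitrarily small cost and with no increase in coupling strength. The mechanism is sliding motion [12]. Sliding is familiar from observers that switch on the measured error [13], but our switch sees only the response. We also borrow from chaos control the idea of waiting for the drive to visit a favourable set [14]. Section II sets up the problem. Section III gives the construction, the theorems and the two applications.

## II. TRANSIENT UNCOUPLING AND GLOBAL SYNCHRONIZATION

Let $F$ be a locally Lipschitz vector field on an open set $X\subseteq\mathbb R^d$, with flow $\varphi^t$ and a compact invariant set $K$. A *drive* is an orbit $\xi(t)$ in $K$, which we identify with its initial point. Fix a coupling strength $\epsilon>0$ and a coupling matrix $G\ne0$. A *region* is an open set $A\subseteq X$. A *response* is a maximal absolutely continuous solution of

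$$\dot x=F(x)+u(t)\,G(\xi-x),\tag{1}$$

where $u$ is measurable, $u=\epsilon$ when $x\in A$, $u=0$ when $x\notin\bar A$, and $0\le u\le\epsilon$ on the boundary. Responses exist from every initial state and include all Filippov solutions [12]. Our results hold for all of them, so uniqueness is not needed. The error is $w=x-\xi$. The choice $A=X$ is called *permanent coupling*.

We assume that the last row of $G$ vanishes. Any singular $G$ takes this form after a rotation. We write $g=F_d$ and assume that $Z=\{g=0\}$ has zero volume.

Let $\mu$ be an ergodic invariant probability measure on $K$ that is not carried by an equilibrium or a periodic orbit. We assume that $\mu(Z)=0$ and that $F$ is differentiable $\mu$-almost everywhere. The *temporal clipping fraction* of a Borel set $B$ is $\mu(B)$. Its MSF $\lambda(B)$ is the largest Lyapunov exponent of

$$\dot w=[DF(\xi)-\epsilon\chi_B(\xi)G]\,w .\tag{2}$$

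If $\Phi_B$ is the fundamental matrix of Eq. (2), the subadditive ergodic theorem [15] gives

$$\lambda(B)=\inf_{T>0}\frac1T\int\ln\|\Phi_B(T,\xi)\|\,d\mu .\tag{3}$$

We write $\Lambda(k)$ for the ordinary MSF of permanent coupling at strength $k$.

A region $A$ is *synchronizing* if $\lambda(A)<0$ and, for $\mu$-almost every drive, **every** response exists for all $t\ge0$ and has $w(t)\to0$. The linear and the global optimum are

$$f_{\rm lin}=\inf\{\mu(B):B\text{ Borel},\ \lambda(B)<0\},\qquad f_{\rm glob}=\inf\{\mu(\bar A):A\text{ synchronizing}\}.$$

A negative MSF does not make a region synchronizing. For example, a response placed at an equilibrium outside $\bar A$ never moves.

We use two conditions on permanent coupling, each required uniformly over all drives in $K$.

* **(H1) Dissipativity.** The responses exist for all $t\ge0$. There is a compact $Q_0\subset X$ such that the responses starting in any given compact set lie in $Q_0$ after a common finite time.
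* **(H2) Uniform synchronization.** The responses exist for all $t\ge0$. For each compact $Q\subset X$ there are $C,\kappa>0$ with $|w(t)|\le Ce^{-\kappa t}|w(0)|$ whenever $x(0)\in Q$.

Condition (H2) implies (H1). It also implies that permanent coupling is synchronizing, since letting $w(0)\to0$ gives $\lambda(X)<0$.

## III. RESULTS AND DISCUSSION

We first construct the net and show that it acts on large errors as permanent coupling does. We then show that it hardly affects small errors, and combine the two properties.

### A. A net of oblique slabs

Write $V=F(x)+\epsilon G(\xi-x)$ for the coupled velocity. A slab acts as a barrier when $F$ and $V$ point across it in opposite directions, however thin it is. If the slab is almost parallel to $V$, a response sliding along it has a velocity close to $V$. The useful orientation thus changes with the drive, and we provide a whole range of them.

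Fix a bounded open set $\Omega\supset K$ with $\bar\Omega\subset X$. Let $M\ge1$ bound $|F|$ and $|V|$ for $x\in\Omega$ and $\xi\in K$. Let $L$ be a Lipschitz constant in time for $F(x(t))$ and $V(t)$ along all solutions of Eq. (1) in $\Omega$ with $0\le u\le\epsilon$. The net is built in four steps.

1. Choose $g_0>0$ and put $U=\{x\in\Omega:|g(x)|<g_0\}$ and $m_0=2(M+3)/g_0$.
2. Choose a resolution $0<\rho\le1$. Take the finitely many normals $n$ given by
$$n\cdot x=x_i-mx_d,\qquad i<d,\quad m\in(\rho/M)\mathbb Z,\quad |m|\le m_0 .$$
3. Choose $\tau$, the reciprocal of an integer, with $(1+m_0)L\tau\le\rho$. Set the spacing $h=\rho\tau$.
4. Choose any $\delta>0$ and put
$$W=\bigcup_n\{x\in\Omega:\ \operatorname{dist}(n\cdot x,h\mathbb Z)<\delta,\ |n\cdot F(x)|>3\rho\},\qquad N=U\cup W .$$

The volume and $\mu$-measure of $\bar U$ tend to zero with $g_0$. For fixed $g_0$, $\rho$ and $\tau$, the volume of $W$ is $O(\delta)$.

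Call a time interval of length at most $\tau$ a *window*. During a window spent in $\Omega$, each of $F_i$, $V_i$, $n\cdot F$ and $n\cdot V$ varies by at most $\rho$, and $g$ varies by less than $g_0/2$.

**Lemma 1.** *Let $x$ solve Eq. (1) in $\Omega$ on an interval $I$ of length at most one, with $u=\epsilon$ whenever $x\in N$. Then, for any $g_0$ and $\delta$,*

$$\int_I|\dot x-V|\,dt\le10d\rho .\tag{4}$$

*Proof.* Put $J=V-F$, so that $\dot x-V=-(1-u/\epsilon)J$ and $J_d=0$. It suffices to show that $\int|\dot x_i-V_i|\,dt\le10\rho\tau$ on each window $[s,s']$, for each $i<d$.

If $|g|<g_0/2$ at time $s$, the response stays in $U$ and the integral vanishes. If $|J_i(s)|\le8\rho$, then $|J_i|\le10\rho$ on the window, which gives the bound.

Suppose then that $|g|\ge g_0/2$ and $J_i<-8\rho$ at time $s$. As $m$ runs through $(\rho/M)\mathbb Z$, the numbers $V_i-mg$ have spacing at most $\rho$. One of them lies in $[-3\rho,-2\rho]$, and its slope satisfies $|m|\le m_0$. For this normal, $n\cdot F=n\cdot V-J_i>5\rho$ at time $s$. Throughout the window we therefore have

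$$-4\rho\le n\cdot V\le-\rho,\qquad n\cdot F>4\rho,\qquad J_i<0 .$$

Whenever $n\cdot x$ is within $\delta$ of $h\mathbb Z$, the response is in $W$, so $n\cdot\dot x=n\cdot V<0$. Thus $n\cdot x$ cannot cross a level of $h\mathbb Z$ upwards, and $n\cdot x(s')-n\cdot x(s)\le h$. Since $n\cdot(\dot x-V)=\dot x_i-V_i\ge0$,

$$\int_s^{s'}|\dot x_i-V_i|\,dt=\int_s^{s'}n\cdot(\dot x-V)\,dt\le h+4\rho\tau=5\rho\tau .$$

The case $J_i(s)>8\rho$ is symmetric. ∎

Let $\hat x$ be the permanently coupled response with $\hat x(0)=x(0)$. While $x$ stays in $\Omega$, Eq. (4) and Gronwall's inequality give

$$|x(t)-\hat x(t)|\le10d\rho\,\lceil t\rceil e^{L't},\tag{5}$$

where $L'$ is a Lipschitz constant of $V$ in $x$ on a compact set containing both paths.

**Theorem 1.** *Suppose that the permanently coupled responses from a compact set $Q$ exist on $[0,T]$ for all drives. For any $\eta,\sigma>0$ there is a net $N$ of volume less than $\sigma$ with the following property. For every region $A\supseteq N$, every drive and every response from $Q$, we have $|x-\hat x|<\eta$ on $[0,T]$.*

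*Proof.* The paths $\hat x$ fill a compact set. After decreasing $\eta$, we can choose $\Omega$ to contain its closed $\eta$-neighbourhood. Choose $\rho$ so that the right side of Eq. (5) is less than $\eta$ at $t=T$. Then $x$ cannot leave $\Omega$ by time $T$. Finally take $g_0$, and then $\delta$, small. ∎

The condition $|n\cdot F|>3\rho$ in step 4 ensures that the slabs cannot hold back a response whose error is small.

**Lemma 2.** *Let $x$ solve Eq. (1) in $\Omega$, with any $0\le u\le\epsilon$, on an interval of length at most one where $\epsilon|Gw|\le\rho$. Then $x$ spends at most time $C_W\delta$ in $\bar W$, where $C_W$ is independent of $\delta$ and of the solution. Also $\mu(\bar W)\le C_W\delta$.*

*Proof.* Suppose that during a window $x$ meets the closure of the part of $W$ with normal $n$. Then $n\cdot F$ has constant sign and modulus at least $2\rho$ on that window. Since $|n\cdot(\dot x-F)|\le|J_i|\le\rho$, the function $n\cdot x$ is monotone with speed at least $\rho$. The values of $n\cdot x$ on $\bar\Omega$ within $\delta$ of $h\mathbb Z$ have total length $O(\delta)$, so the time spent at them is $O(\delta/\rho)$. Sum over the finitely many normals and windows. For the last claim take $x=\xi$ and integrate over $\mu$. ∎

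### B. Synchronization with regions of small volume

**Lemma 3.** *Assume (H1). There are a compact neighbourhood $Q_1$ of $K$, a compact $Q_*\supseteq Q_1$, a set $\Omega\supset Q_*$ as above, and $\rho_0>0$ with the following property. One can find an open set $N_\infty$ of arbitrarily small volume, disjoint from $Q_1$, such that whenever $A\supseteq N_\infty\cup N$ with $\rho\le\rho_0$, every response exists for all $t\ge0$ and eventually stays in $Q_*$.*

*Proof.* Since $x=\xi$ is a response, $K\subseteq Q_0$. Exhaust $X$ by compact sets $Q_j$ with $Q_j\subset\operatorname{int}Q_{j+1}$ for $j\ge0$. For $j\ge1$, (H1) and Theorem 1 give a net $N_j$ of volume less than $2^{-j}\sigma$ that brings every response from $Q_{j+1}$ into $Q_1$. Put

$$N_\infty=\bigcup_{j\ge1}(N_j\setminus Q_j).$$

Until it meets $Q_j$, a response from $Q_{j+1}$ is coupled whenever it lies in $N_j$. This is all that Lemma 1 uses, so the response does meet $Q_j$. By descent, every response reaches $Q_1$.

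Choose $T_0>0$ so that the permanently coupled responses from $Q_1$ are in $Q_0$ at time $T_0$. Let $Q_*\subset X$ be a compact neighbourhood of the set they fill during $[0,T_0]$, and choose $\Omega\supset Q_*$. By Eq. (5), for small $\rho$ a response from $Q_1$ stays in $Q_*$ for time $T_0$ and is then in $Q_1$ again. Repeating this proves the lemma. ∎

From now on $Q_1$, $Q_*$ and $\Omega$ are fixed in this way, and $\rho\le\rho_0$.

**Theorem 2.** *Assume (H2) and let $\eta,\sigma>0$.*

*(a) There is a region of volume less than $\sigma$ for which every drive and every response satisfy $\limsup_{t\to\infty}|w(t)|\le\eta$. The same holds for every larger region.*

*(b) There is a region of volume less than $\operatorname{vol}K+\sigma$ for which $w(t)\to0$ exponentially, for every drive and every response.*

*Proof.* Choose $T$ so that permanent coupling brings the error below $\eta/2$ in time $T$ from anywhere in $Q_*$. Choose $\rho$ so that the right side of Eq. (5) is below $\eta/2$ at time $T$. Take $N_\infty\cup N$ of small volume. Part (a) follows by applying Eq. (5) on $[t-T,t]$ once the response has settled in $Q_*$.

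For (b), take $\eta$ small and add the open $2\eta$-neighbourhood of $K$ to the region of (a). Every response eventually stays in this neighbourhood. It is then permanently coupled, and (H2) applies. ∎

### C. The optimal temporal clipping fraction

The region in Theorem 2(b) has temporal fraction one. Our main result reduces that fraction to its linear optimum, and it does not need (H2).

**Theorem 3.** *Assume (H1) and that permanent coupling is synchronizing. Let $B$ be a region with $\mu(\partial B)=0$ and $\lambda(B)<\lambda'<0$. For every $\sigma>0$ there is a synchronizing region $A\supseteq B$ with*

$$\operatorname{vol}(A\setminus B)<\sigma,\qquad\mu(\bar A)<\mu(B)+\sigma,\qquad\lambda(A)<\lambda' .$$

*For almost every drive, every response satisfies $|w(t)|=O(e^{\lambda't})$, and the upper time average of $u/\epsilon$ is at most $\mu(\bar A)$.*

The proof has three stages. The net reduces the error to a fixed multiple of $\rho$. One passage through a thin tube of permanent coupling reduces it further, into the range of Lemma 2. From then on the net is almost invisible and $B$ does the rest.

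We need two more lemmas. The first is a pathwise form of the upper semicontinuity of Lyapunov exponents under perturbations that are small in mean [16].

**Lemma 4.** *Let $B$ be a Borel set and $\lambda'>\lambda(B)$. There are $C>0$ and a bounded measurable function $\psi$ with $\int\psi\,d\mu<\lambda'$ such that the following holds for almost every drive. If any bounded measurable matrix $\Pi(t)$ is added to the bracket in Eq. (2), the transition matrix $\Psi$ satisfies*

$$\ln\|\Psi(t,s)\|\le C+\int_s^t\big[\psi(\xi(v))+C\|\Pi(v)\|\big]\,dv\qquad(t\ge s).\tag{6}$$

*In particular, $\lambda(B')\le\int\psi\,d\mu+C\epsilon\|G\|\,\mu(B\triangle B')$ for every Borel set $B'$.*

*Proof.* By Eq. (3), choose $T$ so that $\psi=T^{-1}\ln\|\Phi_B(T,\cdot)\|$ has mean less than $\lambda'$. Let $L_0$ bound the bracket in Eq. (2), so that $|\psi|\le L_0$.

On an interval of length at most $T$, write $\Psi=\Phi_BY$. Then $\dot Y=\Phi_B^{-1}\Pi\Phi_BY$, so $\ln\|Y\|\le e^{2L_0T}\int\|\Pi\|$.

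Now cut $[s,t]$ at the points of $o+T\mathbb Z$. Apart from the terms in $\Pi$, a full piece starting at $v$ contributes $T\psi(\xi(v))$ to the bound on $\ln\|\Psi\|$. The end pieces contribute at most $2L_0T$. Averaging over $o\in[0,T]$ bounds these contributions by $3L_0T+\int_s^t\psi(\xi(v))\,dv$, which proves Eq. (6). The last claim follows from Birkhoff's theorem. ∎

Lemma 4 also applies to the nonlinear error. If $|w|\le r$, then

$$F(\xi+w)-F(\xi)=[DF(\xi)+\Pi_0]\,w,\qquad\|\Pi_0\|\le\omega_r(\xi),$$

where $\Pi_0$ has rank at most one and

$$\omega_r(\xi)=\sup_{0<|v|\le r}\frac{|F(\xi+v)-F(\xi)-DF(\xi)v|}{|v|}.$$

For small $r$ these functions are uniformly bounded, and they tend to zero almost everywhere as $r\to0$.

**Lemma 5.** *Under the hypotheses of Theorem 3 there are $C_*\ge1$, $\kappa,r_1>0$ and a set $E_1$ with $\mu(E_1)>1/2$ such that:*

*(i) If $\xi(0)\in E_1$ and $C_*|w(0)|<r_1$, permanent coupling gives $|w(t)|\le C_*e^{-\kappa t}|w(0)|$.*

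*(ii) Let $E\subseteq E_1$ have positive measure. Let $\rho$ be small enough, depending on $E$ but not on $g_0$ or $\delta$, and let $A\supseteq N_\infty\cup N$. Then, for almost every drive, every response has arbitrarily late times at which $\xi\in E$ and $|w|\le C_*\rho$.*

*Proof.* Apply Lemma 4 to $X$, with a function $\psi$ of negative mean. Choose $r_1\le1$ so that $\psi_1=\psi+C\omega_{r_1}$ has negative mean, say $-2\kappa$. Put

$$\Sigma(t)=\int_0^t\psi_1(\varphi^v\xi)\,dv,\qquad D_1(\xi)=\sup_{t\ge0}e^{C+\Sigma(t)+\kappa t},\qquad D_2(\xi)=10d\,e^{C+\sup|\psi_1|}\sum_{j\ge0}e^{\Sigma(-j)} .$$

Almost surely $\Sigma(t)=-2\kappa t+o(|t|)$ as $t\to\pm\infty$. Hence $D_1$ and $D_2$ are finite, and $D_1(\xi(t))$ and $D_2(\xi(t))$ are at most $e^{o(t)}$.

The error obeys $\dot w=[DF+\Pi_0-\epsilon G]w+(\dot x-V)$. Suppose that $x\in\Omega$ and $|w|\le r_1$ on $[s,t]$. Variation of constants, with Eqs. (4) and (6), gives

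$$|w(t)|\le D_1(\xi(s))\,e^{-\kappa(t-s)}|w(s)|+\rho\,D_2(\xi(t)).\tag{7}$$

For permanent coupling the last term is absent and $x\in\Omega$ is not needed. Choose $C_*$ so that $E_1=\{D_1\le C_*,\ D_2\le C_*-1\}$ has measure greater than $1/2$. This proves (i).

For (ii), fix a typical drive. Let $a(t)$ be the largest error at time $t$ among the permanently coupled responses from $Q_*$. Each of these responses satisfies the hypothesis of (i) at some time, and so do those starting near it. By compactness, $a(t)=O(e^{-\kappa t})$. Hence there is a first integer $s\ge0$ with $D_1(\xi(s))\,a(s)<r_1/4$.

Put $t_\rho=\kappa^{-1}\ln(1/\rho)$. Let $Y_\rho$ be the measurable set of drives for which

* $D_1(\xi(s))\cdot10d\rho\,se^{L's}<r_1/4$;
* $\rho D_2(\xi(t))<r_1/2$ for $s\le t\le s+2t_\rho$;
* the drive spends positive time in $E$ during $[s+t_\rho,s+2t_\rho]$.

Almost every drive lies in $Y_\rho$ for all small $\rho$. For the second condition this follows from the subexponential growth of $D_2$, and for the third from Birkhoff's theorem. Thus $\mu(Y_\rho)>0$ for small $\rho$, and almost every drive visits $Y_\rho$ at arbitrarily late times.

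Take such a visit, after the response has settled in $Q_*$, as time zero. The first condition and Eq. (5) give $D_1(\xi(s))|w(s)|<r_1/2$. By the second condition and Eq. (7), the error stays below $r_1$ on $[s,s+2t_\rho]$. At a visit to $E$ given by the third condition, Eq. (7) yields $|w|\le\rho r_1/2+\rho(C_*-1)\le C_*\rho$. ∎

*Proof of Theorem 3.* The order of the choices matters. The length of the tube is fixed before its radius, and both are fixed before $\rho$.

*Step 1: drives with a good future.* Take $\psi$ and $C$ from Lemma 4 for $B$. Put $C_1=C\epsilon\|G\|$ and $c_0=1/(\epsilon\|G\|)$. Since $\mu(\partial B)=\mu(Z)=0$, we can choose $g_0$ and then $r_2$ so small that

$$\psi_2=\psi+C\omega_{r_2}+C_1\,\mathbf 1\{\operatorname{dist}(\xi,\partial B\cup\bar U)\le r_2\}$$

has mean less than $\lambda'$. We also require that $\bar U$ have volume and measure less than $\sigma/4$, and that the closed $r_2$-neighbourhood of $K$ lie in $\operatorname{int}Q_1$.

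Choose $0<\gamma<\min(1,\sigma/4)$ with $\int\psi_2\,d\mu+2C_1\gamma<\lambda'$. By Birkhoff's theorem there is $C_2\ge0$ such that the set $E_2$ of drives satisfying

$$\int_0^t\psi_2(\xi(v))\,dv\le C_2+(\lambda'-2C_1\gamma)\,t\qquad\text{for all }t\ge0\tag{8}$$

has measure greater than $1/2$. Put $C_0=\exp(C+C_2+2C_1)$, and choose $T>0$ with

$$C_0\,C_*^2\,e^{-\kappa T}<c_0 .\tag{9}$$

*Step 2: the tube.* The set $E_1\cap\varphi^{-T}E_2$ has positive measure. Periodic points and equilibria have measure zero, by ergodicity and our assumption on $\mu$. So there is a nonperiodic point $\xi_*$ all of whose neighbourhoods meet this set in positive measure. Let $\Gamma=\{\varphi^t\xi_*:0\le t\le T\}$, and let $O$ be its open $R$-neighbourhood. Put $T_1=(T+1)/\gamma$.

Every orbit spends at most time $T$ on $\Gamma$. The time spent within distance $2R$ of $\Gamma$ during $[0,T_1]$ is upper semicontinuous in the initial point, and it decreases to the time spent on $\Gamma$ as $R\to0$. By compactness of $K$, for small $R$ it is less than $T+1$ for all drives. In particular $\mu(\bar O)\le\gamma$.

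Decrease $R$ so that $O\subset X$, $\operatorname{vol}O<\sigma/4$, and $\varphi^t\xi_*$ is farther than $2R$ from $\Gamma$ for $T+1\le t\le T+T_1$. Drives starting close enough to $\xi_*$ then have two properties:

* they stay within $R/2$ of $\Gamma$ during $[0,T]$;
* they spend at most time $1+\gamma t$ within $2R$ of $\Gamma$ during $[T,T+t]$, for every $t\ge0$.

Let $E$ be the set of these drives that lie in $E_1\cap\varphi^{-T}E_2$. It has positive measure.

*Step 3: the region.* Choose $\rho$ so small that Lemma 5(ii) holds for $E$ and

$$C_*^2\rho<\min(r_1,R/2),\qquad c_0\rho<\min(r_2,R).$$

Choose $\delta$ so that $C_W\delta\le\gamma$ and $\operatorname{vol}W<\sigma/4$. Take $\operatorname{vol}N_\infty<\sigma/4$ and set

$$A=B\cup U\cup W\cup O\cup N_\infty .$$

The closure of $N_\infty$ misses $K$, so the bounds on volume and measure hold. Lemma 4 gives

$$\lambda(A)\le\int\psi\,d\mu+C_1\big(\mu(\bar U)+2\gamma\big)\le\int\psi_2\,d\mu+2C_1\gamma<\lambda' .$$

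*Step 4: convergence.* Take a typical drive and any response. By Lemma 5(ii) we may shift time so that the response stays in $Q_*$, $\xi(0)\in E$ and $|w(0)|\le C_*\rho$.

By Lemma 5(i), the permanently coupled response from this state has error less than $R/2$. It therefore stays in $O$ during $[0,T]$, and the actual response coincides with it there. Equation (9) now gives $C_0|w(T)|<c_0\rho$.

After time $T$, as long as $|w|\le c_0\rho$, we have $u=\epsilon\chi_B(\xi)$ except in three cases:

* $\xi$ is within $r_2$ of $\partial B\cup\bar U$;
* $\xi$ is within $2R$ of $\Gamma$;
* $x\in\bar W$.

The first case is accounted for in $\psi_2$. Each of the other two occupies at most time $1+\gamma t$ of $[T,T+t]$, by Step 2 and by Lemma 2. Apply Eq. (6) with $\Pi=\Pi_0-(u-\epsilon\chi_B(\xi))G$, and Eq. (8) at $\xi(T)\in E_2$. We obtain

$$|w(T+t)|\le e^{C+C_2+(\lambda'-2C_1\gamma)t+2C_1(1+\gamma t)}|w(T)|=C_0e^{\lambda't}|w(T)|<c_0\rho .$$

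The error therefore never reaches $c_0\rho$, and the estimate holds for all $t\ge0$.

Finally, for each $r>0$ we eventually have $u=0$ whenever $\operatorname{dist}(\xi,\bar A)>r$. Birkhoff's theorem and $r\to0$ give the bound on the average of $u/\epsilon$. ∎

**Corollary.** *Assume (H1) and that permanent coupling is synchronizing. Then*

$$f_{\rm glob}=f_{\rm lin}\le k/\epsilon\qquad\text{for every }k\in(0,\epsilon]\text{ with }\Lambda(k)<0 .\tag{10}$$

*If $\operatorname{vol}K=0$, the value $f_{\rm glob}$ is approached by synchronizing regions whose volumes tend to zero.*

*Proof.* Clearly $f_{\rm glob}\ge f_{\rm lin}$. A Borel set with negative MSF can be approximated in measure by regions $B$ with $\mu(\partial B)=0$: take neighbourhoods of compact subsets, avoiding countably many radii. By Lemma 4, close approximations have $\lambda(B)<0$. Intersecting $B$ with a small neighbourhood of $K$ changes none of $\mu(B)$, $\mu(\partial B)$ and $\lambda(B)$, and makes $\operatorname{vol}B<\operatorname{vol}K+\sigma$. Theorem 3 now gives the equality and the claim on volumes.

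The inequality is the usual averaging of fast switching [17], with $x_d$ as the clock. Let $B_j$ be the set where the fractional part of $jx_d$ is less than $k/\epsilon$. For a typical drive, $\dot\xi_d\ne0$ on an open set of times of full measure. Changing variable to $\xi_d$ there shows that $\epsilon\chi_{B_j}(\xi(t))\to k$ weakly on bounded intervals. Hence $\mu(B_j)\to k/\epsilon$, and $\Phi_{B_j}(T,\xi)$ converges to the fundamental matrix of permanent coupling at strength $k$. Equation (3) and dominated convergence give $\limsup_j\lambda(B_j)\le\Lambda(k)<0$. ∎

Equation (10) says that the long-time mean coupling needed for global synchronization is no larger than the ordinary linear threshold.

### D. Rössler system

Consider the system with the two-variable coupling of Ref. [8]:

$$F=(-y-z,\ x+ay,\ b+z(x-c)),\qquad G=\operatorname{diag}(1,1,0),$$

where $a=b=0.2$ and $c=5.7$. The phase space is the forward-invariant half-space $X=\{z>0\}$. Subscripts 1 and 2 denote the drive and the response.

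The boxes of Ref. [8] have half-widths $\Delta|\cos\theta|$ and $\Delta|\sin\theta|$ about $(1.2,-1.5)$. The symmetry about $\theta=\pi/2$ observed there is exact, because $\theta$ and $\pi-\theta$ give the same box. No box with half-width below 26 in $y$ is synchronizing, because it misses the equilibrium with $-y=z=(c+\sqrt{c^2-4ab})/(2a)>28$.

Our assumptions on $Z=\{\dot z=0\}$ hold. It is a surface, so it has zero volume. If an orbit spends positive time in $Z$, then at almost all such times $\ddot z=z\dot x=0$, and in turn $\ddot x=-\dot y=0$. The orbit is then an equilibrium, so $\mu(Z)=0$.

**Proposition 1.** *Let $K$ be any compact invariant set in the cylinder $x^2+y^2\le225$, $0<z\le25$. Then $\operatorname{vol}K=0$, (H2) holds for every $\epsilon\ge10$, and $\Lambda(6)<0$.*

The attractor in published plots lies in this cylinder. We use that inclusion as a hypothesis and do not prove it.

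*Proof.* Along any orbit, $x=az+\frac{d}{dt}(y+ax)$. On $K$ this gives

$$\operatorname{div}F=a+x-c\le-0.5+\tfrac{d}{dt}(y+ax).$$

Liouville's formula and the invariance of $K$ imply $\operatorname{vol}K=0$.

Under permanent coupling with $\epsilon\ge10$, the function $\mathcal E=(x_2^2+y_2^2)/2+z_2$ satisfies

$$\begin{aligned}\dot{\mathcal E}+c\mathcal E&=b-(\epsilon-\tfrac c2)x_2^2-(\epsilon-a-\tfrac c2)y_2^2+\epsilon(x_1x_2+y_1y_2)\\&\le b+\frac{225\,\epsilon^2}{4(\epsilon-3.05)}\le81\epsilon .\end{aligned}$$

Since $81/c<15$, eventually $z_2\le15\epsilon$ and $|x_2|\le\sqrt{30\epsilon}$. Then $\dot z_2\ge b-2.31\epsilon z_2$, so eventually $b/z_2\le2.4\epsilon$. For initial states in a compact subset of $X$, these entry times are bounded and the responses stay in a compact subset of $X$. For the drive, $\dot z_1\ge b-20.7z_1$ and invariance give $b/z_1\le20.7$.

Put $p=x_2-x_1$, $q=y_2-y_1$ and $\ell=\ln(z_2/z_1)$. Let $\zeta=(z_2-z_1)/\ell$ be the logarithmic mean of $z_1$ and $z_2$. It lies between them and increases with each. With $\nu=b\zeta/(z_1z_2)\le b/\min(z_1,z_2)$, we have exactly

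$$\dot p=-\epsilon p-q-\zeta\ell,\qquad\dot q=p-(\epsilon-a)q,\qquad\dot\ell=p-\nu\ell .$$

Set $s=1/(\epsilon-a)$, $\epsilon'=\epsilon+s$ and $P=\epsilon'\ell+p-sq$. Then $\dot P=-(\epsilon'\nu+\zeta)\ell$. For $\mathcal V=(P^2+p^2+q^2)/2$ we find

$$\dot{\mathcal V}=-\zeta\ell(\epsilon'\ell+2p-sq)-\epsilon'\nu\ell(\epsilon'\ell+p-sq)-\epsilon p^2-(\epsilon-a)q^2 .$$

Completing both squares gives

$$\dot{\mathcal V}\le-\zeta\epsilon'\Big(\ell+\frac{2p-sq}{2\epsilon'}\Big)^2-\Big[\epsilon-a-(1+s^2)\Big(\frac\zeta\epsilon+\frac\nu4\Big)\Big](p^2+q^2).\tag{11}$$

There are two cases.

* If $\min(z_1,z_2)\ge1$, then $\nu\le0.2$. Since $z_1\le2.5\epsilon$ and $z_2\le15\epsilon$, we have $\zeta\le12.5\epsilon/\ln6<7\epsilon$.
* Otherwise $\min(z_1,z_2)<0.1\epsilon$, so $\zeta\le14.9\epsilon/\ln150<3\epsilon$. Also $\nu\le2.4\epsilon$.

In both cases $\zeta/\epsilon+\nu/4\le0.9\epsilon$. Since $1+s^2<1.011$, the square bracket in Eq. (11) exceeds $0.07\epsilon$. Moreover $\zeta$ has a positive lower bound, so $\mathcal V$ decays at a uniform exponential rate. On compact subsets of $X$, $\mathcal V$ is comparable to $|w|^2$. Gronwall's inequality covers the bounded initial interval, and (H2) follows.

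For the linearized equations, Eq. (11) holds with $\zeta=z_1$ and $\nu=b/z_1$. Take strength 6. By convexity, $z_1/6+b/(4z_1)<5.2$ on $[b/20.7,25]$. The square bracket then exceeds $5.8-1.03\cdot5.2>0$, so $\Lambda(6)<0$. ∎

Thus, at the strength $\epsilon=10$ used in Ref. [8], a region of arbitrarily small volume synchronizes every response in $z>0$ with every drive in $K$. There is no positive threshold for the size of the region.

Theorem 3 also applies to each box of Ref. [8] with negative MSF. The faces of a box have measure zero, because by analyticity an orbit spending positive time on a face has $x$ or $y$ constant, and a bounded orbit of that kind is an equilibrium. Finally, $f_{\rm glob}=f_{\rm lin}\le6/\epsilon$ for all $\epsilon\ge10$. We make no claim that the constant 6 is sharp.

### E. Chua's circuit system

Take $X=\mathbb R^3$ and

$$F=(\alpha(y-x+f(x)),\ x-y+z,\ -\beta y),\qquad\alpha=10,\quad\beta=14.87,$$

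where $f$ is continuous and odd, with slope $1.55$ for $|x|<1$ and slope $0.68$ for $|x|>1$. These are the parameters of Ref. [8].

If $\dot x=0$ on a set of times of positive measure, then almost everywhere on that set $\dot y=0$, and in turn $\dot z=0$. If $y=0$ on such a set, then $\dot z=\dot y=0$, and in turn $\dot x=0$. In either case the orbit is an equilibrium. Hence the surfaces $\{\dot x=0\}$, $\{y=0\}$ and $\{|x|=1\}$ have $\mu$-measure zero. The assumptions of Section II therefore hold whether $z$ or $x$ is the uncoupled variable.

**Proposition 2.** *Let $K$ be any compact invariant set. For $G=\operatorname{diag}(1,1,0)$, (H2) holds when $\epsilon\ge7$. For $G=\operatorname{diag}(0,1,1)$, (H1) holds when $\epsilon\ge5$.*

*Proof.* We use the standard quadratic Lyapunov function for this circuit (cf. [18]). For the first coupling, write $w=(p,q,r)$ and $\mathcal V=p^2/\alpha+q^2+r^2/\beta$. Then

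$$\tfrac12\dot{\mathcal V}\le-(\epsilon/10-0.55)p^2+2pq-(1+\epsilon)q^2 .$$

The right side is negative definite in $(p,q)$, because $0.15\cdot8>1$. Also $\frac{d}{dt}(qr)\ge r^2/2-C(p^2+q^2)$ for some $C$. For small $s>0$, the form $\mathcal V-sqr$ is therefore positive definite with negative definite derivative. This gives (H2).

For the second coupling, evaluate the same form $\mathcal V$ on the response itself. Since $f(x)-0.68x$ and the drive are bounded,

$$\tfrac12\dot{\mathcal V}\le-0.32x_2^2+2x_2y_2-(1+\epsilon)y_2^2-(\epsilon/\beta)z_2^2+C\sqrt{\mathcal V}.$$

The quadratic part is negative definite, because $0.32\cdot6>1$. This gives (H1). ∎

All three theorems and Eq. (10) thus hold for $(x,y)$-coupling with $\epsilon\ge7$. For the $(y,z)$-coupling at $\epsilon=5$ studied in Ref. [8], Theorem 1 holds without further assumptions. Theorem 3 and Eq. (10) hold there provided permanent coupling is itself synchronizing, which we have not proved.

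## IV. CONCLUSION

Thin slabs with many orientations act on large errors like permanent coupling and leave small errors almost untouched. When permanent coupling is dissipative and synchronizing, this turns linear stability into synchronization from every initial state of the response, at arbitrarily small cost in volume, coupling time and decay rate. Optimizing the MSF over regions then also gives the optimal temporal fraction for the global problem. For attractors of zero volume, the region itself can be made arbitrarily small.

The results have limits. They require a singular coupling matrix and an ideal switch, and they do not cover strengths at which permanent coupling fails. The temporal fraction is a long-time average: during the transient the sliding response may be coupled almost continuously, and Theorem 3 gives no bound on the length of that transient.

## References

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).

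[2] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).

[3] M. Schröder, M. Mannattil, D. Dutta, S. Chakraborty and M. Timme, Phys. Rev. Lett. **115**, 054101 (2015).

[4] A. Tandon, M. Schröder, M. Mannattil, M. Timme and S. Chakraborty, Chaos **26**, 094817 (2016).

[5] M. Schröder, S. Chakraborty, D. Witthaut, J. Nagler and M. Timme, Sci. Rep. **6**, 37142 (2016).

[6] A. Ghosh, P. Godara and S. Chakraborty, Chaos **28**, 053112 (2018); arXiv:1805.02584.

[7] A. Ghosh and S. Chakraborty, Eur. Phys. J. B **93**, 113 (2020); arXiv:1907.12907.

[8] G. Sivaganesh, B. D. Sharmila and A. Arulgnanam, arXiv:1908.09490 (2019).

[9] P. J. Menck, J. Heitzig, N. Marwan and J. Kurths, Nat. Phys. **9**, 89 (2013).

[10] Ö. Morgül and M. Feki, Phys. Rev. E **55**, 5004 (1997).

[11] R. Jeter and I. Belykh, IEEE Trans. Circuits Syst. I **62**, 1260 (2015).

[12] A. F. Filippov, *Differential Equations with Discontinuous Righthand Sides* (Kluwer, Dordrecht, 1988).

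[13] V. I. Utkin, *Sliding Modes in Control and Optimization* (Springer, Berlin, 1992); D. E. Ozan and A. Wynn, arXiv:2611.27568 (2026).

[14] E. Ott, C. Grebogi and J. A. Yorke, Phys. Rev. Lett. **64**, 1196 (1990).

[15] J. F. C. Kingman, J. R. Stat. Soc. B **30**, 499 (1968).

[16] A. Arbieto and J. Bochi, Stoch. Dyn. **3**, 73 (2003); arXiv:math/0210178.

[17] I. V. Belykh, V. N. Belykh and M. Hasler, Physica D **195**, 188 (2004); D. J. Stilwell, E. M. Bollt and D. G. Roberson, SIAM J. Appl. Dyn. Syst. **5**, 140 (2006).

[18] C. W. Wu and L. O. Chua, Int. J. Bifurcation Chaos **4**, 979 (1994).
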